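\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{im}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hm}{h_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}

\title{D'Atri Spaces without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Csik\'os and Horv\'ath \cite{CH} characterized harmonic manifolds by the volumes of tubes, and D'Atri spaces by the volumes of half-balls. We determine how the two classes differ when there are no conjugate points. A complete simply connected manifold without conjugate points is a D'Atri space if and only if it is a Riemannian product of a Euclidean space, symmetric spaces of noncompact type, and harmonic manifolds. No curvature condition and no group action is assumed. Consequently, for complete manifolds without conjugate points, the conjecture that D'Atri spaces are locally homogeneous is equivalent to its special case for harmonic manifolds. We also classify the homogeneous D'Atri spaces without conjugate points.
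\end{abstract}

\section{Introduction}

A Riemannian manifold is a D'Atri space if its local geodesic symmetries preserve volume. These spaces were first studied by J.~E.~D'Atri and H.~K.~Nickerson \cite{DN}. They include the symmetric, the naturally reductive, and the weakly symmetric spaces, as well as all harmonic manifolds; see the survey \cite{KPV} by O.~Kowalski, F.~Pr\"ufer, and L.~Vanhecke. B.~Csik\'os and M.~Horv\'ath \cite{CH} described both harmonic manifolds and D'Atri spaces in terms of volume. Harmonicity means that the volume of a thin tube about a curve is determined by the radius and the length. The D'Atri property means that small geodesic half-balls of equal radius have equal volume.

The main conjecture on D'Atri spaces says that they are locally homogeneous (see \cite{KPV,CEH}). It contains the corresponding question for harmonic manifolds, and one would like to know how much more it contains. Noncompact complete simply connected harmonic manifolds have no conjugate points by a theorem of A.-C.~Allamigeon \cite{Allamigeon}, so manifolds without conjugate points form the natural class in which to compare the two problems.

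Earlier results in this class require homogeneity or rank one. J.~Heber \cite{Heber} proved that a simply connected homogeneous D'Atri space of nonpositive curvature is a product of a symmetric space and of the harmonic spaces found by E.~Damek and F.~Ricci \cite{DR}. M.~J.~Druetta \cite{Druetta} studied the homogeneous D'Atri spaces of Iwasawa type. G.~Knieper, J.~Park, and N.~Peyerimhoff \cite{KPP} showed that a D'Atri space of rank one without conjugate points is harmonic, provided that the curvature tensor and its covariant derivative are bounded and the mean curvature of horospheres is continuous.

We settle the general case: \emph{every irreducible, complete, simply connected D'Atri space without conjugate points is harmonic or symmetric} (Theorem \ref{thm:main}). This is a rank rigidity theorem which needs neither a sign of the curvature nor a single nontrivial isometry.

The last step of the proof applies the Berger--Simons holonomy theorem to a level set of the volume density function, in the spirit of the work of P.~Eberlein \cite{Eberlein} on nonpositive curvature. In nonpositive curvature, such arguments work because bounded Jacobi fields are parallel. Absence of conjugate points does not give this, and finding a substitute is the main difficulty. We show that an irreducible space is Einstein, and that in polar coordinates its metric is algebraic over a ring of exponential polynomials. Algebraicity produces a nilpotent Lie algebra of Killing fields on a limit of the manifold at infinity. The Einstein equation for these fields yields one geodesic along which the volume density is a product of hyperbolic sines. Along every geodesic with this density, the Jacobi equation splits in the required way.

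Section \ref{sec:2} fixes notation and states the main theorem. Section \ref{sec:3} reduces it to Einstein manifolds. In Section \ref{sec:4}, we find the special geodesic, and in Section \ref{sec:5}, we finish the proof. Consequences are listed in Section \ref{sec:6}.

\section{Preliminaries}\label{sec:2}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge2$, with Ricci tensor $\rho$ and scalar curvature $\tau$. We write $S_p$ for the unit sphere of $T_pM$, $SM$ for the unit sphere bundle, $\gamma_\bu$ for the geodesic with initial velocity $\bu$, and $d_q$ for the distance from $q$. Matrices and tensors carry the Hilbert--Schmidt norm $\|\cdot\|$.

The \emph{volume density function} $\theta\colon TM\to\R$ is the Jacobian of the maps $\exp_p$. For $\bu\in SM$, put
\[
f_\bu(r)=r^{n-1}\theta(r\bu),
\]
and let $a_k(\bu)$ be the coefficient of $r^k$ in the Taylor series of $\theta(r\bu)$. The manifold is \emph{harmonic} if $f_\bu$ does not depend on $\bu$, and it is a \emph{D'Atri space} if $f_\bu=f_{-\bu}$ near $0$ for all $\bu$. D'Atri spaces are real analytic by a theorem of Z.~I.~Szab\'o \cite{Szabo}. We start from the following characterization.

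\begin{theorem}[{\cite[Section 5]{CH}}]\label{thm:CH}
The following are equivalent: $M$ is a D'Atri space; the volume of a small geodesic half-ball is a function of its radius; $\theta$ is a first integral of the geodesic flow.
\end{theorem}

A \emph{Killing tensor} is a smooth first integral of the geodesic flow which is a homogeneous polynomial on each tangent space. We call it \emph{bounded} if it is bounded on $SM$. The $a_k$ are universal polynomials in the curvature tensor and its covariant derivatives, so in a D'Atri space they are Killing tensors. As $a_2(\bu)=-\rho(\bu,\bu)/6$, the cyclic sum of $\nabla\rho$ then vanishes, and $\tau$ is constant by the contracted Bianchi identity.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a complete simply connected Riemannian manifold without conjugate points. The following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $M$ is a D'Atri space;
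\item[\emph{(ii)}] $M$ is a Riemannian product in which every factor is a Euclidean space, a symmetric space of noncompact type, or a harmonic manifold;
\item[\emph{(iii)}] $\theta$ is invariant under parallel transport along every curve.
\end{itemize}
\end{theorem}

The density of a product is the product of the densities, which gives (ii)$\Rightarrow$(iii). Theorem \ref{thm:CH} gives (iii)$\Rightarrow$(i). From here to the end of Section \ref{sec:5}, \emph{$M$ is a complete simply connected D'Atri space without conjugate points}, and we prove (ii).

Fix $\bu\in SM$ and identify the normal spaces of $\gamma_\bu$ with $\R^{n-1}$ by a parallel orthonormal frame. Let $R(t)$ be the Jacobi operator, and define $A(s,t)$ by
\[
\partial_t^2A+R(t)A=0,\qquad A(s,s)=0,\qquad \partial_tA(s,s)=I.
\]
Then $A(t,s)=-A(s,t)^T$, and by Theorem \ref{thm:CH} and analyticity,
\begin{equation}\label{eq:det}
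\det A(s,t)=f_\bu(t-s)\qquad(s,t\in\R).
\end{equation}
For $s\neq t$, the matrix $W(s,t)=(\partial_tA)A^{-1}$ is symmetric, and
\begin{equation}\label{eq:Riccati}
\partial_tW+W^2+R(t)=0,\qquad W(s,t)=\frac{I}{t-s}-\frac{t-s}{3}R(t)+O((t-s)^2).
\end{equation}
If $s<t$, then $W(s,t)$ is the Hessian of $d_{\gamma_\bu(s)}$ at $\gamma_\bu(t)$. Put $J(t)=A(0,t)$, $\Theta(t)=\int_1^t(J^TJ)^{-1}$, and $\Xi=\Xi(s,t)=\Theta(t)-\Theta(s)$. Variation of constants gives, for distinct $s,t>0$,
\begin{equation}\label{eq:Theta}
A(s,t)=J(t)\,\Xi\,J(s)^T,\qquad W(s,t)=J'(t)J(t)^{-1}+J(t)^{-T}\Xi^{-1}J(t)^{-1}.
\end{equation}
Thus \eqref{eq:det} takes the form
\begin{equation}\label{eq:functional}
\det\big(\Theta(t)-\Theta(s)\big)=\frac{f_\bu(t-s)}{f_\bu(s)f_\bu(t)}.
\end{equation}
The origin of the parameter is arbitrary, so consequences of \eqref{eq:Theta} involving only $A$ and $W$ hold without the restriction $s,t>0$.

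We shall use the following known results.
\begin{itemize}
\item[(A)] (Anderson \cite{Anderson}.) A complete Einstein manifold of positive injectivity radius has bounded curvature tensor, with all covariant derivatives bounded. Hence, for any sequence of base points, a subsequence converges smoothly to a complete pointed Einstein manifold.
\item[(B)] (DeTurck--Kazdan \cite{DK}, Nomizu \cite{Nomizu}.) Einstein manifolds are real analytic. On a simply connected real analytic Riemannian manifold, a Killing field defined on a connected open set extends to the whole manifold.
\item[(C)] (Bony \cite{Bony}.) Let $\mathcal L$ be a closed subset of a manifold, and $Z$ a smooth vector field. Suppose that $Z\phi(x)=0$ whenever $\phi$ is smooth and $\phi|_{\mathcal L}$ has a local maximum at $x$. Then the flow of $Z$ preserves $\mathcal L$.
\item[(D)] (Berger, Simons \cite{Simons}.) An irreducible complete simply connected Riemannian manifold is symmetric if its holonomy group is not transitive on the unit sphere.
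\end{itemize}
We also need an elementary fact on fields of characteristic zero. If $x\in\mathbb K$ is transcendental over a subfield $\mathbb K_0$, then $\mathbb K$ has a derivation $\delta$ with $\delta|_{\mathbb K_0}=0$ and $\delta x=1$.

\section{Reduction to Einstein manifolds}\label{sec:3}

An \emph{exponential polynomial of order at most $N$} is a solution of a nontrivial homogeneous linear differential equation of order at most $N$ with constant coefficients. It has the form $\sum p_j(r)e^{\mu_jr}$ with nonzero polynomials $p_j$ and distinct \emph{exponents} $\mu_j\in\mathbb C$. Set $m_\bu=f_\bu'/f_\bu$, so that $\tr W(s,t)=m_\bu(t-s)$.

For harmonic manifolds, the first assertion of the next lemma is due to Y.~Nikolayevsky \cite{Nikolayevsky}, whose argument we follow, and the equality in \eqref{eq:decay} is also known (see \cite[Lemma 2.2]{Wan}).

\begin{lemma}\label{le:estimates}
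Each $f_\bu$ is an exponential polynomial of order at most $N=\binom{2n-2}{n-1}$. As $r\to\infty$, $m_\bu(r)$ decreases to a limit $h(\bu)\geq0$, which is the largest real part of an exponent of $f_\bu$. There is a constant $C=C(n)$ such that for all $r>0$,
\begin{equation}\label{eq:decay}
0\le m_\bu(r)-h(\bu)\le\frac Cr,\qquad \|A(0,r)^{-1}\|^2=-m_\bu'(r)\le\frac{C}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\bu$. If $Z$ is the Jacobi tensor with $Z(0)=I$ and $Z'(0)=0$, then $A(s,t)=J(t)Z(s)^T-Z(t)J(s)^T$. By \eqref{eq:det} and the Cauchy--Binet formula, $f(t-s)$ is a sum of $N$ products of a function of $s$ and a function of $t$. So the translates of $f$ span a space of dimension at most $N$, which proves the first assertion. Applying $\partial_s\partial_t\log$ to \eqref{eq:functional}, we get
\[
-m'(t-s)=\tr\big(\Xi^{-1}\Theta'(s)\Xi^{-1}\Theta'(t)\big)=\|A(s,t)^{-1}\|^2.
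\]
Thus $m$ decreases, and its limit is $\lim r^{-1}\log f(r)$, the largest real part of an exponent. This is nonnegative, since $f(-r)=(-1)^{n-1}f(r)$.

For the estimates, we use a Tur\'an-type inequality. Let $G$ be an exponential polynomial of order at most $K$ whose exponents have nonpositive real parts. For $\varepsilon>0$, $G$ is annihilated by a monic polynomial of degree $K$ in the shift by $\varepsilon$, with all roots in the closed unit disk. Hence
\begin{equation}\label{eq:Turan}
|G(r)|\le2^K\sum_{i=1}^K|G(r-i\varepsilon)|.
\end{equation}
The function $F(r)=e^{-hr}f(r)$ is positive, increasing, and log-concave on $(0,\infty)$. For $\varepsilon=r/(2N)$, inequality \eqref{eq:Turan} gives
\[
\varepsilon\,(m(r)-h)\le\log F(r)-\log F(r-\varepsilon)\le\log(N2^N).
\]
This is the first estimate. Now apply \eqref{eq:Turan} to $G=(F')^2-FF''=-m'F^2$ with $K=N^2$, and average over $\varepsilon\in[r/(4K),r/(2K)]$. We obtain
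\[
G(r)\le\frac{C_1}{r}\int_{r/2}^rG\le\frac{C_1}{r}F(r)^2\big(m(r/2)-h\big)\le\frac{C_2}{r^2}F(r)^2.\qedhere
\]
\end{proof}

Let $\pi_q(x)\in S_q$ be the initial direction of the geodesic from $q$ to $x$. The second estimate says that
\begin{equation}\label{eq:angle}
\|T_x\pi_q\|\le C/d_q(x).
\end{equation}
(The value of $C$ may change from line to line.) The trace of the Riccati equation reads
\begin{equation}\label{eq:Hessian}
\|W(s,t)\|^2=-\rho(\bu,\bu)-m_\bu'(t-s).
\end{equation}
Letting $t\to\infty$, we see that $\rho\le0$. As $\tau$ is constant, $\rho$ is a bounded Killing tensor.

By \eqref{eq:Theta}, $W(-r,0)$ is a decreasing function of $r>0$, and its trace is $m_\bu(r)$. By \eqref{eq:decay}, the limit
\[
U(\bu)=\lim_{r\to\infty}W(-r,0)
\]
exists uniformly on $SM$. Putting $U(\bu)\bu=0$, we regard it as a symmetric endomorphism of the tangent space. It is bounded and continuous in $\bu$. In particular, $h=\tr U$ is continuous.

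\begin{lemma}\label{le:transport}
Let $c\colon\R\to M$ be a geodesic and $\bu\in S_{c(0)}$. There is a $\mathcal C^1$ unit vector field $V$ along $c$ such that $V(0)=\bu$, $V'=U(V)c'$, and every bounded Killing tensor is constant along $V$.
\end{lemma}

\begin{proof}
Let $q=\gamma_\bu(-r)$ and $V_r=(\nabla d_q)\circ c$. Then $V_r(0)=\bu$, and $V_r'-U(V_r)c'\to0$ locally uniformly as $r\to\infty$. By the Arzel\`a--Ascoli theorem, a sequence of the $V_r$ converges to a solution $V$ of $V'=U(V)c'$. If $\kappa$ is a bounded Killing tensor, then $\kappa(V_r(t))=\kappa(\pi_q(c(t)))$. Being a uniformly bounded polynomial of fixed degree, $\kappa|_{S_q}$ has a Lipschitz constant independent of $q$. So the derivative of $\kappa\circ V_r$ tends to $0$ by \eqref{eq:angle}.
\end{proof}

\begin{lemma}\label{le:Ricci}
The Ricci tensor of $M$ is parallel.
\end{lemma}

\begin{proof}
Differentiating the constant function $\rho(V,V)$ given by Lemma \ref{le:transport}, we obtain
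\begin{equation}\label{eq:nabla_rho}
(\nabla_\bw\rho)(\bu,\bu)+2\rho(\bu,U(\bu)\bw)=0\qquad(\bu,\bw\in S_p).
\end{equation}
If $\bu$ is an eigenvector of $\rho$, the second term is zero. Thus $\nabla_\bw\rho$ vanishes on each eigenspace.

Let $\bu,\bz$ be unit eigenvectors with eigenvalues $a\neq b$, and write $B(\bu;\bw,\bz)=\langle U(\bu)\bw,\bz\rangle$. Apply \eqref{eq:nabla_rho} to $\cos t\,\bu+\sin t\,\bz$, divide by $\sin t\cos t$, and let $t$ tend to $0$ and to $\pi/2$. The continuity of $U$ yields
\begin{equation}\label{eq:B}
(\nabla_\bw\rho)(\bu,\bz)=(a-b)B(\bu;\bw,\bz)=-(a-b)B(\bz;\bw,\bu).
\end{equation}
It remains to show that this is zero for every unit eigenvector $\bw$. If the eigenvalue of $\bw$ differs from $a$ and $b$, then on the permutations of $(\bu,\bw,\bz)$, the function $B$ is symmetric in the last two places and skew-symmetric in the first and the third. So it vanishes. If the eigenvalue of $\bw$ is $b$, then the cyclic identity for $\nabla\rho$ gives $2(a-b)B(\bu;\bw,\bz)=0$. If it is $a$, exchange the roles of $\bu$ and $\bz$.
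\end{proof}

The de Rham factors of $M$ are again D'Atri spaces without conjugate points. By Lemma \ref{le:Ricci}, the nonflat irreducible ones are Einstein. They contain lines, so they are not Ricci-flat by the Cheeger--Gromoll splitting theorem. Therefore, in the next two sections we may assume that
\[
M\text{ is irreducible, and }\rho=-\lambda g\text{ with a constant }\lambda>0.
\]

\section{A geodesic with a special volume density}\label{sec:4}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:sinh}
There exist $\bu\in SM$, an integer $0\le\nu\le n-1$, and numbers $\alpha_i>0$ such that
\begin{equation}\label{eq:sinh}
f_\bu(r)=r^{\nu}\prod_{i=1}^{n-1-\nu}\frac{\sinh(\alpha_ir)}{\alpha_i}.
\end{equation}
\end{theorem}

By (A), all the Killing tensors $a_k$ are bounded. Hence $f_{V(t)}$ is independent of $t$ for the fields $V$ of Lemma \ref{le:transport}. In particular, $\hm=\sup_{SM}h$ is attained on every sphere $S_p$. We fix a point $p$.

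A smooth pointed limit $(M_\infty,x_\infty)$ of a sequence $(M,x_k)$ will be called a \emph{limit of $M$}. It has Ricci tensor $-\lambda g$. All its geodesics minimize, so its exponential maps are diffeomorphisms. By \eqref{eq:decay} and \eqref{eq:Hessian}, the function $d=d_{x_\infty}$ satisfies
\begin{equation}\label{eq:limit}
\|\Hess d\|\le\sqrt\lambda+\frac Cd,\qquad\int_{M_\infty}e^{-\beta d}<\infty\quad\text{for all }\beta>\hm.
\end{equation}

First we describe the metric in polar coordinates about $p$. Let $\mathcal U$ be a ball in an analytic chart of $S_p$. Denote by $\mathcal E$ the ring of real functions on $\mathcal U\times(0,\infty)$ of the form
\begin{equation}\label{eq:ring}
Q(\bu,t)=\sum_jp_j(\bu,t)e^{\mu_j(\bu)t}.
\end{equation}
Here the sum is finite, the $\mu_j$ are distinct complex-valued analytic functions on $\mathcal U$, and the $p_j$ are nonzero polynomials in $t$ with complex-valued analytic coefficients.

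\begin{definition}
The ball $\mathcal U$ is \emph{regular} if $(\bu,t)\mapsto f_\bu(t)$ belongs to $\mathcal E$. A real analytic function on $\mathcal U\times(0,\infty)$ is \emph{algebraic} if it is a root of a nonzero polynomial with coefficients in $\mathcal E$.
\end{definition}

Every nonempty open subset of $S_p$ contains a regular ball. Indeed, let $k$ be the largest order of the $f_\bu$, $\bu\in S_p$. The order of $f_\bu$ is $k$ exactly when the analytic function $\det(f_\bu^{(i+j)}(0))_{0\le i,j<k}$ is nonzero. On this dense open set, the differential equation of $f_\bu$ depends analytically on $\bu$ by Cramer's rule. Where the number of its distinct characteristic roots is maximal, these roots and the corresponding polynomials are locally analytic in $\bu$.

Algebraic functions form a ring which is closed under partial differentiation, division by nowhere vanishing elements, and square roots of positive elements.

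\begin{lemma}\label{le:algebraic}
If $\mathcal U$ is regular, then the components of $g$ in the polar coordinates $(\bu,t)\mapsto\exp_p(t\bu)$ are algebraic.
\end{lemma}

\begin{proof}
Choose orthonormal frames of $\bu^\perp$ depending analytically on $\bu$. Then the entries of $\Theta=\Theta(\bu,t)$ lie in the fraction field of the real analytic functions on $\mathcal U\times(0,\infty)$. Let $\delta$ be any derivation of this field vanishing on $\mathcal E$. For fixed $s>0$, it annihilates $\Theta(\bu,s)$ and the right-hand side of \eqref{eq:functional}. So $\tr(\Xi^{-1}\delta\Theta)=0$, and applying $\delta$ again,
\[
\tr\big((\Xi^{-1}\delta\Theta)^2\big)=\tr(\Xi^{-1}\delta^2\Theta).
\]
Evaluate at a point $(\bu,t)$ where $\delta\Theta$ and $\delta^2\Theta$ are analytic, multiply by $(t-s)^2$, and let $s\to t$. Since $(t-s)\Xi^{-1}\to J^TJ$ and $\delta\Theta$ is real and symmetric, we get $\|J(\delta\Theta)J^T\|^2=0$. Thus $\delta\Theta=0$ for every $\delta$, and the entries of $\Theta$ are algebraic. So are those of $J^TJ=(\partial_t\Theta)^{-1}$, and the lemma follows.
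\end{proof}

In the next lemma, $\mathcal U$ is identified with a ball of $\R^{n-1}$.

\begin{lemma}\label{le:tame}
Let $\mathcal F$ be a finite set of nonzero algebraic functions. For every $\bu_0$ in a dense open subset of $\mathcal U$, there exist sequences $\bu_k\to\bu_0$, $t_k\to\infty$, and a ball about the origin of $\R^{n-1}\times\R$, on which the functions
\[
(y,s)\longmapsto\log\left|\frac{F(\bu_k+y/t_k,\,t_k+s)}{F(\bu_k,t_k)}\right|\qquad(F\in\mathcal F)
\]
are defined and are bounded in each $\mathcal C^l$-norm uniformly in $k$.
\end{lemma}

\begin{proof}
For $F\in\mathcal F$, take an equation $\sum_iQ_iF^i=0$ of least degree with $Q_i\in\mathcal E$. Its constant term and its discriminant are nonzero. Let $\mathcal Q$ consist of the discriminants and the nonzero coefficients of these equations. Choose $\bu_0$ so that for each $Q\in\mathcal Q$, written as in \eqref{eq:ring}, the numbers $\mu_j(\bu_0)$ are distinct and the leading coefficients of the $p_j$ do not vanish at $\bu_0$.

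Substitute $(\bu,t)=(\bu_0+y/k,k+s)$ with $(y,s)\in\mathbb C^n$. The $j$th term of $Q$ becomes
\[
c_{jk}\left(e^{\ud\mu_j(\bu_0)(y)+\mu_j(\bu_0)s}+o(1)\right)\qquad(k\to\infty)
\]
locally uniformly, with constants $c_{jk}\ne0$. Put $N_k(Q)=\max_j|c_{jk}|$. Along a subsequence, each $Q/N_k(Q)$ converges to a nontrivial linear combination of distinct exponentials, hence to a nonzero entire function. Choose a real point $(y_0,s_0)$ where none of these limits vanishes. On a fixed complex ball $\mathcal B$ about it, all the ratios $|Q|/N_k(Q)$ lie between two positive constants for large $k$.

On $\mathcal B$, the equation of $F$ has simple nonzero roots, so $F$ extends to a nowhere vanishing holomorphic function there. At each point, the two largest terms of $\sum Q_iF^i=0$ have comparable absolute values. Therefore $\log|F|$ is within a bounded distance of one of the numbers
\[
\frac{\log N_k(Q_i)-\log N_k(Q_j)}{j-i},\qquad i\neq j,\quad Q_iQ_j\neq0.
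\]
As $\mathcal B$ is connected, the oscillation of $\log|F|$ on $\mathcal B$ is bounded independently of $k$. This function is harmonic, so its derivatives are uniformly bounded on a smaller ball. Take $\bu_k=\bu_0+y_0/k$ and $t_k=k+s_0$.
\end{proof}

We use these estimates to construct Killing fields on a limit of $M$.

\begin{definition}
Killing fields $K_1,\dots,K_l$ \emph{admit the weights} $w_1\ge\dots\ge w_l>0$ if they are linearly independent at some point, and each $[K_a,K_b]$ is a linear combination, with constant coefficients, of those $K_c$ for which $w_c\ge w_a+w_b$.
\end{definition}

\begin{lemma}\label{le:Killing}
Let $\mathcal U$ be regular. For every $\bu_0$ in a dense open subset of $\mathcal U$, there are sequences $\bu_k\to\bu_0$ and $t_k\to\infty$ with the following property. Let $\sigma_{k,1}\ge\dots\ge\sigma_{k,n-1}$ be the singular values of $A(0,t_k)/t_k$ along $\gamma_{\bu_k}$, and suppose that $L_k=\log\theta(t_k\bu_k)\to\infty$. Then, along a subsequence, the limits
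\[
w_i=\lim_{k\to\infty}\frac{\log\sigma_{k,i}}{L_k}\ge0
\]
exist, their sum is $1$, and some limit of $M$ has Killing fields admitting the positive $w_i$ as weights.
\end{lemma}

\begin{proof}
For each ordering $\partial_1,\dots,\partial_{n-1}$ of the coordinate fields of $\mathcal U$, the Gram--Schmidt process gives orthonormal fields
\[
e_i=\frac{\epsilon_i}{\|\epsilon_i\|},\qquad\epsilon_i=\partial_i+\sum_{j<i}n_i^j\partial_j.
\]
Add $e_0=\partial_t$, and write $[e_a,e_b]=\sum_cc_{ab}^ce_c$. By Lemma \ref{le:algebraic}, the functions $n_i^j$, $\|\epsilon_i\|$, and $c_{ab}^c$ are algebraic. Apply Lemma \ref{le:tame} to the nonzero ones, for all orderings at once, and put $x_k=\exp_p(t_k\bu_k)$.

By \eqref{eq:decay}, the $\sigma_{k,i}$ have a positive lower bound, and their product is $e^{L_k}$. This proves the assertions on the numbers $w_i$.

\emph{Bounds on the frame.} Order the coordinates so that at $x_k$, each step of the Gram--Schmidt process selects the remaining coordinate vector with the longest component orthogonal to the previous ones. We may assume that the ordering does not depend on $k$. At $x_k$, the lengths $\|\epsilon_i\|$ are then nonincreasing, and the coefficients of the $\partial_i$ in the basis $(\epsilon_j)$ have absolute value at most $1$. Consequently the $n_i^j(x_k)$ are bounded, and $\|\epsilon_i(x_k)\|/t_k$ is comparable to $\sigma_{k,i}$.

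Pass to the coordinates $(y,s)$ of Lemma \ref{le:tame}. Call a sequence of functions \emph{controlled} if it is uniformly bounded in each $\mathcal C^l$-norm on the ball of that lemma. Put $\sigma_i=\|\epsilon_i\|/t_k$, $\sigma_0=1$, and $w_0=0$. The $n_i^j$, the $\sigma_a^{-1}$, and the first derivatives of the $\log\sigma_a$ are controlled, and $e_i=\sigma_i^{-1}(\partial_{y^i}+\sum_{j<i}n_i^j\partial_{y^j})$. It follows that
\begin{equation}\label{eq:structure}
c_{ab}^c=\frac{\sigma_c}{\sigma_a\sigma_b}\,\tilde c_{ab}^{\,c}
\end{equation}
with controlled $\tilde c_{ab}^{\,c}$. Set $H_a=\sum_bc_{ab}^b=-\dive e_a$. Summing the identity
\[
\rho(X,X)=\dive(\nabla_XX)-X(\dive X)-\tr(\nabla X\circ\nabla X)
\]
over the frame and using the Koszul formula, we get
\[
\tau=2\sum_ae_a(H_a)-\sum_aH_a^2-\frac12\sum_{a,b,c}c_{ab}^cc_{ac}^b-\frac14\sum_{a,b,c}(c_{ab}^c)^2.
\]
By \eqref{eq:structure}, $H_a$ and $c_{ab}^cc_{ac}^b$ are controlled. Since $\tau$ is constant, all the $c_{ab}^c$ are uniformly bounded. By Lemma \ref{le:tame}, they are controlled, and so $e_i(c_{ab}^c)=O(1/\sigma_i)$.

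\emph{The limit.} In the coordinates $(y,s)$, the metric is bounded below by a fixed multiple of the Euclidean one. So the coordinate ball contains a geodesic ball of fixed radius about $x_k$. There the frame has uniformly bounded covariant derivatives of every order. Passing to a subsequence, we obtain an orthonormal frame on a ball in a limit $M_\infty$. We keep the notation. Let $w_1,\dots,w_l$ be the positive weights. By \eqref{eq:structure} and the last estimate,
\begin{equation}\label{eq:limit_frame}
c_{ab}^c=0\quad\text{if }w_c<w_a+w_b,\qquad\qquad e_i(c_{ab}^c)=0\quad\text{if }1\le i\le l.
\end{equation}

Let $\mathcal D$ be the bundle spanned by $e_1,\dots,e_l$. By the first relation, $D_{e_a}K=[e_a,K]$ defines a linear connection on $\mathcal D$. It preserves the subbundles $\mathcal D_w=\operatorname{span}\{e_i\mid w_i\ge w\}$ for $w>0$. Its curvature is
\[
[[e_a,e_b],K]-\sum_cc_{ab}^c[e_c,K]=-\sum_cK(c_{ab}^c)e_c,
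\]
which is zero by the second relation. The parallel sections of $\mathcal D$ commute with the frame, so they are Killing fields. They form a Lie algebra because $\mathcal D$ is integrable.

Let $K_i$ be the parallel section with $K_i(x_\infty)=e_i(x_\infty)$. For parallel sections $K=\sum\xi^ie_i$ and $K'=\sum\eta^je_j$, the equations $[e_a,K]=[e_a,K']=0$ give $[K,K']=-\sum\xi^i\eta^jc_{ij}^ce_c$. Hence $[K_a,K_b]=-\sum_cc_{ab}^c(x_\infty)K_c$, and the $K_i$ admit the weights $w_i$. They extend to $M_\infty$ by (B), with the same bracket relations.
\end{proof}

The next inequality is where the Einstein equation restricts the weights. Pairing the Ricci tensor of a nilpotent group with weights comes from J.~Lauret's work on Einstein solvmanifolds \cite{Lauret}. The function $\ell$ in the proof is modeled on the weighted orbit volume used by C.~B\"ohm and R.~Lafuente \cite{BL}.

\begin{lemma}\label{le:inequality}
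If a limit of $M$ has Killing fields admitting the weights $w_1\ge\dots\ge w_l>0$, then
\[
\sqrt\lambda\,\sum_iw_i\le\hm\Big(\sum_iw_i^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By analyticity, the open set $\Omega$ on which $K_1,\dots,K_l$ are independent has full measure. On $\Omega$, let $P_j$ be the orthogonal projection onto the span of $K_1,\dots,K_j$. Put $w_{l+1}=0$ and
\[
\ell_j=\log\|K_1\wedge\dots\wedge K_j\|,\qquad\ell=\sum_{j=1}^l(w_j-w_{j+1})\ell_j,\qquad E=\sum_{j=1}^l(w_j-w_{j+1})P_j.
\]
The nonzero eigenvalues of $E$ are $w_1,\dots,w_l$. The bracket $[K_a,K_b]$ involves only fields $K_c$ with $c<\min(a,b)$. So the $K_a$ span a nilpotent Lie algebra, and $K_a(\ell_j)=0$ for all $a,j$. In particular, $E\nabla\ell=0$. We claim that
\begin{equation}\label{eq:subharmonic}
\dive E=-\nabla\ell,\qquad\Delta\ell\ge\lambda\tr E,
\end{equation}
where $\Delta=\dive\nabla$.

Fix a point of $\Omega$. A triangular substitution with constant coefficients makes the $K_a$ orthonormal at this point. It preserves the bracket condition and the $P_j$, and changes the $\ell_j$ by constants. Write $G_{ab}=\langle K_a,K_b\rangle$. As the $K_a$ are divergence-free, we have at the chosen point
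\[
\dive P_j=\sum_{a\le j}\nabla_{K_a}K_a-\sum_{a,b\le j}K_a(G_{ab})K_b.
\]
The first sum is $-\nabla\ell_j$, and $K_a(G_{ab})=\langle K_a,[K_a,K_b]\rangle=0$. This proves the first formula of \eqref{eq:subharmonic}.

Bochner's formula for Killing fields gives
\begin{equation}\label{eq:Bochner}
\Delta\ell_j=-\sum_{a\le j}\rho(K_a,K_a)+\Big(\sum_{a\le j}\|\nabla K_a\|^2-\frac12\sum_{a,b\le j}\|\nabla G_{ab}\|^2\Big).
\end{equation}
The first term is $j\lambda$. Split the expression in parentheses according to directions tangent and normal to the orbit $\mathcal O$ of the $K_a$. The components of $\nabla K_a$ with two normal arguments contribute a nonnegative amount. For a unit normal $\bz$, the numbers $T_{ab}=\langle\nabla_\bz K_a,K_b\rangle$ are symmetric in $a,b$, because $[K_a,K_b]\perp\bz$. Thus $\bz(G_{ab})=2T_{ab}$, and the mixed terms belonging to $\bz$ contribute
\[
2\sum_{a\le j,\ b\le l}T_{ab}^2-2\sum_{a,b\le j}T_{ab}^2\ge0.
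\]
The remaining terms form the same expression for the manifold $\mathcal O$. As $\ell_j$ is constant on $\mathcal O$, formula \eqref{eq:Bochner} for $\mathcal O$ shows that they add up to $\sum_{a\le j}\rho^{\mathcal O}(K_a,K_a)$. Altogether,
\[
\Delta\ell\ge\lambda\tr E+\sum_cw_c\,\rho^{\mathcal O}(K_c,K_c).
\]
Locally, $\mathcal O$ is a nilpotent Lie group with a left invariant metric. If $C_{ab}^c$ are the structure constants of the $K_a$, then $\rho^{\mathcal O}(K_c,K_c)=\frac14\sum_{a,b}(C_{ab}^c)^2-\frac12\sum_{a,b}(C_{ca}^b)^2$ by \cite[7.38]{Besse}. Hence
\[
\sum_cw_c\,\rho^{\mathcal O}(K_c,K_c)=\frac14\sum_{a,b,c}(w_c-w_a-w_b)(C_{ab}^c)^2\ge0,
\]
and \eqref{eq:subharmonic} is proved.

Let $\zeta\ge0$ be smooth with compact support in $M_\infty$. Let $\chi\colon\R\to[0,1]$ be smooth, nondecreasing, and zero near $-\infty$. Since $\ell\to-\infty$ at the boundary of $\Omega$, the function $\chi(\ell)\zeta$ has compact support in $\Omega$. Two integrations by parts give
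\[
\lambda\tr E\int\chi(\ell)\zeta\le\int\chi(\ell)\zeta\,\Delta\ell\le-\int\chi(\ell)\langle\nabla\ell,\nabla\zeta\rangle=-\int\chi(\ell)\langle E,\Hess\zeta\rangle.
\]
The last step uses $\dive E=-\nabla\ell$ and $E\nabla\ell=0$. Letting $\chi$ increase to $1$, we obtain
\begin{equation}\label{eq:weak}
\lambda\tr E\int\zeta\le-\int\langle E,\Hess\zeta\rangle.
\end{equation}

Put $\varrho=(d_{x_\infty}^2+b^2)^{1/2}$ with $b>0$. By \eqref{eq:limit}, $\|\Hess\varrho\|\le\sqrt\lambda+C/b$, and $\zeta=e^{-\beta\varrho}$ is integrable for $\beta>\hm$. Cutting off by functions of $\varrho$, we see that \eqref{eq:weak} holds for this $\zeta$. As $E\ge0$,
\[
-\langle E,\Hess\zeta\rangle\le\beta\langle E,\Hess\varrho\rangle\zeta\le\beta\|E\|(\sqrt\lambda+C/b)\zeta.
\]
Now let $b\to\infty$ and $\beta\to\hm$.
\end{proof}

\begin{lemma}\label{le:positive}
We have $\hm>0$.
\end{lemma}

\begin{proof}
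Suppose that $h\equiv0$. The exponents of $f_\bu$ are symmetric about $0$, so they are purely imaginary. On a regular ball, we therefore have $f_\bu(t)=t^{N_0}(T(\bu,t)+O(1/t))$ locally uniformly in $\bu$, where $T\not\equiv0$ is a trigonometric sum in $t$. Since $f_\bu'=m_\bu f_\bu=O(t^{N_0-1})$, the sum $T$ does not depend on $t$. If $N_0>n-1$, take $\bu_0$ in Lemma \ref{le:Killing} with $T(\bu_0)\ne0$. Then $L_k\to\infty$, and Lemma \ref{le:inequality} gives $\sqrt\lambda\le0$, a contradiction.

Thus $\theta$ is bounded on an open cone in $T_pM$. Let $\mathcal B$ be a closed ball in this cone, $\mathcal B'$ the concentric ball of half the radius, and $\psi_r(z)=\exp_p(rz)$. By \eqref{eq:decay}, $\exp_p^{-1}$ is Lipschitz on $M$. Together with the bound on $\theta$, this shows that $d(\psi_r(z),\psi_r(z'))$ is comparable to $r\|z-z'\|$ on $\mathcal B$. It also shows that for some $c>0$, the set $\psi_r(\mathcal B)$ contains the $cr$-neighborhood of $\psi_r(\mathcal B')$. These bounds are uniform in $r$.

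Take an $\varepsilon$-dense set $\{z_1,\dots,z_K\}\subset\mathcal B$, and put $q_i=\psi_r(z_i)$. If $x\in\psi_r(\mathcal B')$ and $\bu\in S_x$, then $\gamma_\bu(-cr)$ lies within $C\varepsilon r$ of some $q_i$. By \eqref{eq:angle} for $\pi_x$, we can fix $\varepsilon$, independently of $r$ and $x$, so that the vectors $\nabla d_{q_i}(x)$ are $\frac14$-dense in $S_x$.

Along a sequence $r\to\infty$, the functions $r^{-1}d_{q_i}\circ\psi_r$ converge uniformly to Lipschitz functions $\phi_i$ on $\mathcal B$. By Rademacher's theorem, they are all differentiable at some interior point $z$ of $\mathcal B'$ different from the $z_i$. The space
\[
\mathcal N=\Big\{\xi\in\R^K\ \Big|\ \sum_i\xi_i\,\ud\phi_i(z)=0\Big\}
\]
has codimension at most $n$. For $\xi\in\mathcal N$, set $F_\xi=\sum_i\xi_i\big(d_{q_i}-d_{q_i}(\psi_r(z))\big)$. Consider the ball of radius $2\eta r$ about $\psi_r(z)$, and let first $r\to\infty$ and then $\eta\to0$. On this ball, $|F_\xi|=o(\eta r)$, while $|\Delta F_\xi|\le C/r$ by \eqref{eq:decay}. Use the Caccioppoli inequality
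\[
\int\zeta^2\|\nabla F_\xi\|^2\le4\int F_\xi^2\|\nabla\zeta\|^2+2\int\zeta^2|F_\xi\,\Delta F_\xi|
\]
with a standard cutoff $\zeta$. It shows that the integral of $\|\nabla F_\xi\|^2$ over the ball of radius $\eta r$ is $o((\eta r)^n)$. That ball contains at least a constant times $(\eta r)^n$ disjoint unit balls. Hence we can choose a sequence of radii $r$ and of unit balls over which these integrals tend to $0$ for all $\xi$ in a basis of $\mathcal N$.

Take a limit of $M$ based at the centers of these unit balls. Up to additive constants, the $d_{q_i}$ have $\mathcal C^1$ limits $b_i$ along a subsequence, since their Hessians are bounded. We have $\|\ud b_i\|=1$, and $\sum\xi_i\,\ud b_i=0$ on the unit ball about $x_\infty$ for all $\xi\in\mathcal N$. So the forms $\ud b_i$ on this ball span a space $\mathcal V$ of dimension at most $n$. Their values at $x_\infty$ are $\frac14$-dense in the unit sphere, so evaluation at $x_\infty$ identifies $\mathcal V$ with the cotangent space.

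For any $x$ in the ball, the quadratic form $\omega\mapsto\|\omega(x)\|^2-\|\omega(x_\infty)\|^2$ vanishes on a $\frac14$-dense subset of the unit sphere of $\mathcal V$. Its maximum absolute value on the sphere is then at most half of itself, so the form is zero. Thus the ball has an orthonormal coframe of exact forms, and it is flat. This contradicts $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sinh}]
Give the space of positive definite matrices the invariant Riemannian metric in which a curve $G$ has speed $\frac12\|G^{-1/2}G'G^{-1/2}\|$. Its geodesics are the curves for which $G^{-1}G'$ is constant. For $\bu\in S_p$, the curve $G(t)=J(t)^TJ(t)$ has speed $\|W(0,t)\|=\sqrt\lambda+O(t^{-2})$ by \eqref{eq:Hessian}. The distance of $G(t)$ from $I$ is the Euclidean norm of the vector of logarithms of the singular values of $J(t)$. Define the \emph{defect} of an arc as its length minus the distance of its endpoints.

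Let $0<\varepsilon<1$, and apply Lemma \ref{le:Killing} to a regular ball on which $h>(1-\varepsilon)\hm$. By \eqref{eq:decay} and Lemma \ref{le:positive}, we have $L_k=h(\bu_0)t_k+o(t_k)\to\infty$. Lemma \ref{le:inequality} gives $(\sum w_i^2)^{1/2}\ge\sqrt\lambda/\hm$. Along $\gamma_{\bu_k}$, the distance between $G(1)$ and $G(t_k)$ is therefore at least $(1-\varepsilon)\sqrt\lambda\,t_k-o(t_k)$. So the defect of $G|_{[1,t_k]}$ is at most $\varepsilon\sqrt\lambda\,t_k+o(t_k)$.

The defects of nonoverlapping subarcs add up to at most the defect of the whole arc. As $\varepsilon$ is arbitrary, for each positive integer $j$ we find $\mathbf v_j\in S_p$ and $s_j\ge2j$ such that along $\gamma_{\mathbf v_j}$, the defect of $G|_{[s_j-j,s_j+j]}$ is less than $1/j$.

Pass to a subsequence for which $\mathbf v_j\to\bu$, and for which $R(s_j+t)$, $W(0,s_j+t)$, and $J(s_j+t)J(s_j)^{-1}$ converge locally uniformly in $t$. This is possible by (A), \eqref{eq:Riccati}, and \eqref{eq:Hessian}. Call the limits $\bar R$, $\bar W$, and $\bar J$. Then $\bar J'=\bar W\bar J$ and $\bar W'+\bar W^2+\bar R=0$. The curve $\bar G=\bar J^T\bar J$ has constant speed and zero defect, so it is a geodesic, and
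\[
0=(\bar G^{-1}\bar G')'=2(\bar J^{-1}\bar W\bar J)'=2\bar J^{-1}\bar W'\bar J.
\]
Hence $\bar R=-\bar W^2$ is constant and negative semidefinite. By \eqref{eq:det}, $f_{\mathbf v_j}(r)=\det A(s_j,s_j+r)$. The left-hand side tends to $f_\bu(r)$, and the right-hand side to the Jacobi determinant of the constant operator $\bar R$. This determinant has the form \eqref{eq:sinh}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

The geodesic just constructed was obtained by a limit process, and we know only its volume density. The next lemma shows that this information is enough.

\begin{lemma}\label{le:split}
If $f_\bu$ has the form \eqref{eq:sinh}, then $\im U(\bu)\subseteq\im\big(U(\bu)+U(-\bu)\big)$.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the fraction field of the real analytic functions on $(0,\infty)$, and $\mathbb K_0$ the subfield generated by the constants and the functions $e^{\alpha_it}$. The function $t$ is transcendental over $\mathbb K_0$, so there is a derivation $\delta$ of $\mathbb K$ with $\delta|_{\mathbb K_0}=0$ and $\delta t=1$. Put $P=\delta\Theta$ and $\Pi=JPJ^T$. These are real symmetric matrices with meromorphic entries. We evaluate them only off the discrete set of poles of $\delta\Theta,\dots,\delta^4\Theta$.

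For fixed $s>0$, the right-hand side of \eqref{eq:functional} is $((t-s)/t)^\nu$ times an element of $\mathbb K_0$. Hence
\begin{equation}\label{eq:first}
\tr\big(\Xi^{-1}P(t)\big)=\frac{\nu}{t-s}-\frac\nu t.
\end{equation}
Apply $\delta^{k-1}$ for $1\le k\le4$. On the left, the only term with $k$ factors $\Xi^{-1}$ is $(-1)^{k-1}(k-1)!\tr((\Xi^{-1}P)^k)$, and all other terms have fewer. Multiplying by $(t-s)^k$ and letting $s\to t$, we get $\tr\Pi(t)^k=\nu$. Therefore $\|\Pi^2-\Pi\|^2=\nu-2\nu+\nu=0$, and $\Pi(t)$ is an orthogonal projection of rank $\nu$.

Now fix $t$, and regard \eqref{eq:first} as an identity in $\mathbb K$ with variable $s$. Applying to it the derivations $\ud/\ud s$ and $\delta$, we obtain
\[
\tr\big(\Xi^{-1}\Theta'(s)\Xi^{-1}P(t)\big)=\frac{\nu}{(t-s)^2}=\tr\big(\Xi^{-1}P(s)\Xi^{-1}P(t)\big).
\]
By \eqref{eq:Theta}, the difference of the two traces is $\|(I-\Pi(s))A(s,t)^{-1}\Pi(t)\|^2$. So $A(s,t)$ maps $\im\Pi(s)$ onto $\im\Pi(t)$. Since $A(s,t)=(t-s)(I+O((t-s)^2))$, this implies $\Pi'=0$. Thus $\Pi$ is constant, and $\im\Pi$ is invariant under the symmetric operators $R(t)$. By analyticity, this holds for all real $t$, and the Jacobi equation splits along $\im\Pi\oplus\ker\Pi$.

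Let $W_1$ and $R_1$ be the blocks of $W$ and $R$ on $\im\Pi$. By \eqref{eq:Theta} and \eqref{eq:first}, the function $\tr W_1(s,t)-\nu/(t-s)$ does not depend on $s$. The expansion in \eqref{eq:Riccati} shows that this function is zero and that $\tr R_1=0$. The trace of the Riccati equation then gives $\|W_1\|^2=\nu/(t-s)^2$. This is the equality case of the Cauchy--Schwarz inequality, so $W_1=I/(t-s)$ and $R_1\equiv0$. In particular, $U(\bu)$ and $U(-\bu)$ vanish on $\im\Pi$.

On $\ker\Pi$, the determinant of $A(s,t)$ is now $\varphi(t-s)$, where $\varphi(r)=\prod_i\sinh(\alpha_ir)/\alpha_i$. Equations \eqref{eq:Theta} imply
\[
A(-r,r)=A(0,r)\big(W(-r,0)-W(r,0)\big)A(-r,0).
\]
The middle factor tends to $U(\bu)+U(-\bu)$ as $r\to\infty$. So the determinant of this sum on $\ker\Pi$ is
\[
\lim_{r\to\infty}\frac{\varphi(2r)}{\varphi(r)^2}=\prod_i2\alpha_i\ne0.
\]
Its image is therefore $\ker\Pi$, which contains $\im U(\bu)$.
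\end{proof}

We can now prove (i)$\Rightarrow$(ii). By the reduction in Section \ref{sec:3}, it is enough to show that $M$ is harmonic or symmetric; an irreducible symmetric space with $\lambda>0$ is of noncompact type.

Let $f_*$ be the function \eqref{eq:sinh} given by Theorem \ref{thm:sinh}, and put
\[
\mathcal L=\{\bu\in SM\mid f_\bu=f_*\}.
\]
This set is closed, nonempty, and invariant under $\bu\mapsto-\bu$. Write tangent vectors of $SM$ as pairs of their horizontal and vertical components. Let $\bu\in\mathcal L\cap S_x$ and $\bw\in T_xM$. As the $a_k$ are bounded Killing tensors, Lemma \ref{le:transport}, applied to $\bu$ and to $-\bu$, provides two $\mathcal C^1$ curves in $\mathcal L$ passing through $\bu$ with velocities
\[
(\bw,\,U(\bu)\bw)\qquad\text{and}\qquad(\bw,\,-U(-\bu)\bw).
\]
Suppose that $\phi$ is smooth and $\phi|_{\mathcal L}$ has a local maximum at $\bu$. Then $\ud\phi$ annihilates both velocities for every $\bw$. So it annihilates all vertical vectors in $\im(U(\bu)+U(-\bu))$. By Lemma \ref{le:split}, it annihilates $(0,U(\bu)\bw)$, and hence also $(\bw,0)$.

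By (C), the flow of the horizontal lift of any vector field on $M$ preserves $\mathcal L$. Thus $\mathcal L$ is invariant under parallel transport. If $M$ is not symmetric, then its holonomy group is transitive on the unit sphere by (D). In that case $\mathcal L=SM$, which means that $M$ is harmonic. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Consequences for harmonic and homogeneous spaces}\label{sec:6}

Following \cite{CH}, say that a manifold has the \emph{tube property} if the volume of a thin tube about a simple regular arc is the length of the arc times a fixed function of the radius. The main theorem of \cite{CH} identifies this property with harmonicity. Together with Theorems \ref{thm:CH} and \ref{thm:main}, it gives the following.

\begin{corollary}
Let $M$ be an irreducible complete simply connected manifold without conjugate points, which is not a symmetric space of rank at least $2$. The following are equivalent:
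\begin{itemize}
\item[\emph{(i)}] the local geodesic symmetries preserve volume;
\item[\emph{(ii)}] the volume of a small geodesic half-ball is a function of its radius;
\item[\emph{(iii)}] $M$ has the tube property;
\item[\emph{(iv)}] $M$ is harmonic.
\end{itemize}
\end{corollary}

A manifold without conjugate points has \emph{rank one} if $U(\bu)+U(-\bu)$ is invertible on $\bu^\perp$ for some $\bu\in SM$. The theorem of Knieper, Park, and Peyerimhoff \cite{KPP} holds without its boundedness and continuity assumptions.

\begin{corollary}
A complete D'Atri space of rank one without conjugate points is harmonic.
\end{corollary}

\begin{proof}
In a nontrivial product, and in a symmetric space of higher rank, each geodesic has a nonzero parallel normal Jacobi field. Its initial value lies in the kernels of $U(\pm\bu)$. By Theorem \ref{thm:main}, the universal cover is therefore harmonic or a rank one symmetric space, and the latter is harmonic too.
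\end{proof}

Heber \cite[Corollary 1.2]{Heber} proved that a simply connected homogeneous harmonic manifold is Euclidean, rank one symmetric, or a Damek--Ricci space. His classification of homogeneous D'Atri spaces of nonpositive curvature \cite[Corollary 1.4]{Heber} now extends as follows.

\begin{corollary}
The simply connected homogeneous D'Atri spaces without conjugate points are exactly the Riemannian products of a Euclidean space, symmetric spaces of noncompact type, and Damek--Ricci spaces.
\end{corollary}

\begin{proof}
The de Rham factors of a homogeneous space are homogeneous, so Theorem \ref{thm:main} and Heber's theorem give the decomposition. Conversely, the listed factors are homogeneous D'Atri spaces without conjugate points, and these properties pass to products.
\end{proof}

\begin{corollary}
A complete D'Atri space without conjugate points is locally homogeneous if and only if the harmonic de Rham factors of its universal cover are homogeneous. Hence all such spaces are locally homogeneous if and only if all noncompact complete simply connected harmonic manifolds are homogeneous.
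\end{corollary}

\begin{proof}
A complete simply connected manifold is locally homogeneous exactly when all its de Rham factors are homogeneous. Apply Theorem \ref{thm:main}, and for the second assertion also Allamigeon's theorem \cite{Allamigeon}.
\end{proof}

\begin{rem}
We have not proved the full conjecture on the local homogeneity of D'Atri spaces. The homogeneity of the harmonic factors is not examined here, and our method does not reach spaces with conjugate points. For those, the conclusion of Theorem \ref{thm:main} is false: the three-dimensional Heisenberg group with a left invariant metric is an irreducible D'Atri space which is neither symmetric nor harmonic.
\end{rem}

\end{document}
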